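\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}
\title{Thin circulant matrices and generating sets\\ of addition tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short combinatorial proof of the Grinchuk--Sergeev lower
bound on the weight of a Boolean circulant $N\times N$ matrix with no
all-ones $k\times l$ submatrix. The proof uses neither the geometry of
sumsets nor linear algebra. It yields the stronger bound
$\frac1{48}N^{2-\frac{k+l-2}{kl-1}}$ for all $N$ and all $k,l\ge2$.
\end{abstract}

\section{Introduction}

The {\it weight} of a Boolean matrix is the number of its ones. The
matrix is {\it $(k,l)$-free}, or thin, if no $k$ rows and $l$ columns
meet in ones only. We consider {\it circulant} $N\times N$ matrices,
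whose entry $c_{i,j}$ depends only on $(i+j)\bmod N$.\footnote{The
convention with $i-j$ differs by a permutation of columns.} Throughout,
$2\le k\le l$ and
$$ \sigma=\frac1k+\frac1l,\qquad \theta=\frac{k+l-2}{kl-1}. $$

Improving a result of Grinchuk~\cite{G}, Grinchuk and
Sergeev~\cite[Theorem~3]{GS} proved that a $(k,l)$-free circulant
matrix can have weight
\begin{equation}\label{old}
\Omega\left(\frac{k+l}{k^2l^2}\,N^{2-\rho(k,l)}\right),
\end{equation}
where $\rho(2,l)=\frac{l+2}{2l}$ and, for $k\ge3$,
$$ \rho(k,l)=\max\left\{\frac{k+l}{kl},\ \frac{k+l-1}{kl-3},\
\frac{2(l+2)}{k(2l-k+1)}\right\}. $$
Thus $\sigma\le\rho(k,l)<\frac{k+l+2}{kl}$. Their matrix is random, and
the difficulty is to count the sums $A+B=\{a+b\mid a\in A,\,b\in B\}$
with $|A|=k$, $|B|=l$ that have few elements. They classify such sums by
systems of linear equations. The dimension of a system is estimated
through the inequalities of Ruzsa~\cite{r} and
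Gardner--Gronchi~\cite{gg} and an optimization with many cases.

Related results have appeared since. Cilleruelo and Tesoro~\cite{CT}
used Behrend's construction to find, for fixed $k,l$, sets of
$N^{1-\theta-o(1)}$ integers in $[1,N]$ containing no such sum. Dahia,
Marciano and Souza~\cite{DMS} obtained any fixed density $\delta<1$ for
$k=l=(3+o(1))\log N/\log(1/\delta)$, using structural theorems on
sumsets.

The closest work is that of Joos, Larkin and
Mattos~\cite[Theorem~2.1]{JLM}, which follows the linear-algebraic
approach of Green~\cite{Gr}. For an odd prime $N$, they show that at
most $\bigl(2^{15}m/(k+l)\bigr)^{k+l}N^{\sigma m}$ copies of $K_{k,l}$
on $\mathbb Z_N$ have exactly $m$ edge sums. The proof combines a rank
inequality obtained by orthogonal projections, a determinant estimate,
and a double count of systems of equations. Their rank inequality can
already replace the geometric part of~\cite{GS}.

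Below we dispense with systems of equations altogether. We show that a
sum of cardinality $m$ is generated by at most $\sigma m-1$ of its
elements, all taken from one row and one column of the addition table
(Lemma~\ref{gen}). The sum can then be recovered from these elements and
$2m$ bits (Lemma~\ref{count}). The usual deletion argument gives a
$(k,l)$-free circulant matrix of weight at least $N^{2-\theta}/48$.
This implies~(\ref{old}), and $2-\theta$ is the Erd\H{o}s--Spencer
exponent~\cite{ES} for arbitrary $(k,l)$-free matrices.

Lemma~\ref{count} is a variant of the count in~\cite{JLM}, from which a
weight of the same order could also be derived. The contribution of
this note is the proof, and chiefly Lemma~\ref{gen}. Encoding a set by
the answers to a deterministic sequence of questions is a familiar
device, used for example by Kleitman and Winston~\cite{KW}. The deletion
step is as in~\cite{ES,CT}, and the restriction to half of the residues
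comes from~\cite{GS}. No outside result is used before
Section~\ref{cor}.

\section{A property of addition tables}

Let $A,B$ be finite sets of integers with $0\in A\cap B$, so that
$A\cup B\subset A+B$. Call a set $K\subset A+B$ {\it closed} if
$a+b\in K$ whenever $a\in A\cap K$ and $b\in B\cap K$. A set
$T\subset A+B$ is {\it generating} if the only closed set containing it
is $A+B$.

\begin{lemma}\label{gen}
Let $A,B\subset\mathbb Z$, $|A|=k$, $|B|=l$ and $|A+B|=m$. Then $A$ and
$B$ can be translated so that $0\in A\cap B$ and $A+B$ has a generating
set $T$ with $0\in T$ and $|T|\le\sigma m-1$.
\end{lemma}

\begin{proof}
Form the addition table, with rows labelled $a_1<\dots<a_k$ and columns
labelled $b_1<\dots<b_l$. Rows and columns are both called {\it lines}.
Draw the lines one by one: row $i$ at time $(i-1)/k$ and column $j$ at
time $(j-1)/l$, the row first in case of a tie. A cell {\it appears}
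when the second of its two lines is drawn. Cells of equal value share
no line, so one of them appears strictly before the others. Call it
{\it leading}. There are $m$ leading cells.

Take $t$ uniformly in $[0,1)$, and let $i=\lfloor kt\rfloor+1$,
$j=\lfloor lt\rfloor+1$ be the last row and the last column drawn at
times $\le t$. Each of $i,j$ is uniformly distributed, so on average row
$i$ has $m/k$ leading cells and column $j$ has $m/l$. Fix $t$ for which
these two numbers add up to at most $\sigma m$. Call the union of row
$i$ and column $j$ the {\it cross}, and call the lines drawn at times
$\le t$ {\it old}. Translate $A$ and $B$ so that $a_i=b_j=0$. The old
lines are now exactly those with labels $\le0$.

Let $T$ be the set of values of the leading cells in the cross. The cell
$(i,j)$ is the only cell of value $0$ with both lines old. Hence it is
leading, and it was counted twice. So $0\in T$ and $|T|\le\sigma m-1$.

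Let $K\supset T$ be closed. It suffices to show that all labels belong
to $K$. Suppose that a line $L$ has label $z\notin K$. Then $z\ne0$, and
$L$ meets the cross in a single cell $c$, of value $z$. Since
$z\notin T$, the leading cell of value $z$ lies outside the cross. Thus
$$ z=a+b,\qquad a\in A\setminus\{0\},\quad b\in B\setminus\{0\}, $$
where row $a$ and column $b$ are both drawn before $c$ appears. We
choose $L$ so as to force $a,b\in K$, which gives the contradiction
$z\in K$.

If some old line has its label outside $K$, let $L$ be such a line with
the largest label. Both lines of $c$ are old, hence so are row $a$ and
column $b$. Therefore $a,b<0$, so $a,b>z$, and $a,b\in K$ by maximality.

Otherwise, let $L$ be the earliest line with its label outside $K$. As
$L$ is not old, $c$ appears when $L$ is drawn. So row $a$ and column $b$
precede $L$, and again $a,b\in K$.
\end{proof}

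\section{The number of sums of a given cardinality}

By a {\it $(k,l)$-sum} we mean a set $A+B$ with $A,B\subset\mathbb Z$,
$|A|=k$, $|B|=l$. It has at most $kl$ elements, and at least three,
since $a_1+b_1<a_1+b_2<a_2+b_2$. Write $I_M=\{0,\ldots,M-1\}$.

\begin{lemma}\label{count}
The set $I_M$ contains at most $4^mM^{\sigma m-1}$ different
$(k,l)$-sums of cardinality $m$.
\end{lemma}

\begin{proof}
Write such a sum as $x+A+B$, with $A$, $B$, $T$ as in Lemma~\ref{gen}.
List the elements of $x+T\subset I_M$, starting with $x$, and pad the
list with copies of $x$ to length $\lfloor\sigma m\rfloor-1$. There are
at most $M^{\sigma m-1}$ possible lists, and a list determines $x$ and
$T$.

To recover $A+B$, start with $K=T$. While $K$ has an unexamined element,
examine the smallest one, $z$, by asking whether $z\in A$ and whether
$z\in B$. Then add to $K$ all sums $a+b$ of already examined elements
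$a\in A$, $b\in B$. The set $K$ stays inside $A+B$, and it is closed
when the process stops. So it ends as $A+B$, after exactly $m$
examinations. The list and the $2m$ answers therefore determine
$x+A+B$.
\end{proof}

\section{Thin circulant matrices of large weight}

\begin{theorem}\label{main}
For all $N\ge1$ and $2\le k\le l$, there is a $(k,l)$-free circulant
$N\times N$ matrix of weight at least
$\frac1{48}N^{2-\frac{k+l-2}{kl-1}}$.
\end{theorem}

\begin{proof}
Note that $0<\theta<1$ and $(\sigma-\theta)kl=2-\theta$. Hence
\begin{equation}\label{exp}
\theta<\sigma,\qquad (\sigma-\theta)m-1\le1-\theta\quad
\text{for } m\le kl.
\end{equation}
Put $M=\lceil N/2\rceil$, and select the elements of $I_M$ independently
with probability $p=M^{-\theta}/16$. The expected number of selected
elements is $M^{1-\theta}/16$. By Lemma~\ref{count} and~(\ref{exp}), the
expected number of $(k,l)$-sums that are entirely selected is at most
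$$ \sum_{m=3}^{kl}4^mM^{\sigma m-1}p^m
\le M^{1-\theta}\sum_{m\ge3}4^{-m}=\frac{M^{1-\theta}}{48}. $$
Delete one element from each of these sums. For some outcome, this
leaves a set $S\subset I_M$ that contains no $(k,l)$-sum and satisfies
$$ |S|\ge\frac{M^{1-\theta}}{16}-\frac{M^{1-\theta}}{48}
=\frac{M^{1-\theta}}{24}\ge\frac{N^{1-\theta}}{48}. $$

Let $c_{u,v}=1$ exactly when $(u+v)\bmod N\in S$. This circulant matrix
has weight $N|S|$. Suppose that rows $u_1,\ldots,u_k$ and columns
$v_1,\ldots,v_l$ form an all-ones submatrix, and put
$s_{i,j}=(u_i+v_j)\bmod N\in S$. The numbers $s_{i,j}+s_{1,1}$ and
$s_{i,1}+s_{1,j}$ are congruent modulo $N$ and lie between $0$ and
$2M-2<N$, so they are equal. Then $S$ contains the sum of the
$k$-element set $\{s_{i,1}\}_i$ and the $l$-element set
$\{s_{1,j}-s_{1,1}\}_j$, a contradiction.
\end{proof}

\section{Corollaries}\label{cor}

Since $\theta<\sigma\le\rho(k,l)$ and $\frac{k+l}{k^2l^2}<1$,
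Theorem~\ref{main} contains the main theorem of~\cite{GS}.

\begin{corol}
The bound~$(\ref{old})$ holds for all $N\ge1$ and $2\le k\le l$, with an
absolute constant.
\end{corol}

The applications in~\cite{GS} rest on the following known
bounds~\cite{m} (see also~\cite{G,GS}). Let $(c_{i,j})$ be a
$(k,k)$-free $N\times N$ matrix of weight $W\ge2kN$. Then the system of
Boolean sums $\bigvee_j c_{i,j}x_j$ requires

--- $\Omega(W/k)$ edges in a depth-2 rectifier circuit;

--- $\Omega(W/k^2)$ edges in any rectifier circuit, and as many gates
in a circuit over $\{\vee\}$;

--- $\Omega(W/k^3)$ disjunctors in a circuit over $\{\vee,\wedge\}$.

For $k=l=\lceil\log_2N\rceil$ we have $\theta=2/(k+1)$, and
Theorem~\ref{main} gives $W\ge N^2/192$. So each of these bounds gains a
factor $\log^3N$ over~\cite{GS}. The same gain can be obtained from the
dense sets of~\cite{DMS}.

\begin{corol}\label{sums}
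For some circulant $N\times N$ matrix, the three complexity measures
above are $\Omega(N^2\log^{-1}N)$, $\Omega(N^2\log^{-2}N)$ and
$\Omega(N^2\log^{-3}N)$, respectively.
\end{corol}

Finally, we recall the reduction to convolution from~\cite{GS}. The
Boolean convolution of order $N$ consists of the functions
$\bigvee_{i+j=r}x_iy_j$, where $0\le i,j<N$ and $0\le r\le2N-2$. With
$N-1$ more disjunctors one gets its cyclic version, in which $i+j$ is
taken modulo $N$. Substituting constants for the $y_j$ in the cyclic
version gives any circulant system of Boolean sums, up to the order of
the variables. So Corollary~\ref{sums} implies

\begin{corol}
A circuit over $\{\vee,\wedge\}$ for the ordinary or the cyclic Boolean
convolution of order $N$ has $\Omega(N^2\log^{-3}N)$ disjunctors.
\end{corol}

\begin{thebibliography}{99}

\bibitem{CT} Cilleruelo J., Tesoro R. On sets free of sumsets with
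summands of prescribed size. 2015. arXiv:1504.00137.

\bibitem{DMS} Dahia G., Marciano J. P., Souza V. Dense sets without
large sumsets. 2026. arXiv:2607.15269.

\bibitem{ES} Erd\H{o}s P., Spencer J. Probabilistic methods in
combinatorics. Academic Press, 1974.

\bibitem{gg} Gardner R. J., Gronchi P. A Brunn--Minkowski inequality for
the integer lattice. Trans. Amer. Math. Soc. 2001. 353, 3995--4024.

\bibitem{Gr} Green B. Counting sets with small sumset, and the clique
number of random Cayley graphs. Combinatorica. 2005. 25, 307--326.

\bibitem{G} Grinchuk M. I. On the complexity of realization of cyclic
Boolean matrices by rectifier circuits. Izv. Vyssh. Uchebn. Zaved. Mat.
1988. No.~7, 39--44 (in Russian).

\bibitem{GS} Grinchuk M. I., Sergeev I. S. Thin circulant matrices and
lower bounds on the complexity of some Boolean operators. Diskretn.
Anal. Issled. Oper. 2011. 18(5), 38--53. English version:
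arXiv:1701.08557.

\bibitem{JLM} Joos F., Larkin J., Mattos L. On subgraph thresholds in
random Cayley sum graphs. 2026. arXiv:2612.35498.

\bibitem{KW} Kleitman D. J., Winston K. J. On the number of graphs
without 4-cycles. Discrete Math. 1982. 41, 167--172.

\bibitem{m} Mehlhorn K. Some remarks on Boolean sums. Acta Inform. 1979.
12, 371--375.

\bibitem{r} Ruzsa I. Z. Sum of sets in several dimensions.
Combinatorica. 1994. 14, 485--490.

\end{thebibliography}
\end{document}
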